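\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\At}{\operatorname{At}}
\newcommand{\SL}{\mathrm{SL}}

\title{Holomorphic affine connections on complex manifolds\\ with prescribed algebraic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

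\begin{document}
\maketitle

\begin{abstract}
We prove that every complex projective manifold $B$ is the algebraic reduction of a compact complex manifold $X$ carrying a torsionfree holomorphic affine connection. The map $X\to B$ is a holomorphic fiber bundle with parallelizable fiber, and $X$ has the same canonical ring as $B$. Thus a holomorphic affine connection, and a fortiori a holomorphic Cartan geometry, places no restriction on the field of meromorphic functions of a compact complex manifold.
\end{abstract}

\noindent\textbf{Keywords.} Affine connection, Cartan geometry, algebraic reduction, Hochschild homology, cocompact lattice.

\noindent\textbf{MSC.} 53C56, 32J18, 32L05, 13D03.

\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex manifold. A holomorphic affine connection on $X$ is a holomorphic connection on the tangent bundle $TX$. It is the basic example of a holomorphic Cartan geometry, the model being complex affine space. The meromorphic functions on $X$ form the function field of a projective manifold, unique up to birational equivalence, called the \emph{algebraic reduction} of $X$. Its dimension is the \emph{algebraic dimension} of $X$.

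The classification theorems for these structures all end with short lists. If a compact K\"ahler manifold has a holomorphic affine connection, then its real Chern classes vanish \cite{At} and it is finitely covered by a torus \cite{IKO}. Surfaces are classified in \cite{IKO}, and holomorphic Riemannian threefolds are treated in \cite{DZ}. Other Cartan geometries on projective manifolds lead to flag varieties, abelian varieties and locally symmetric varieties \cite{BM,JR,Mc}. This supports the view, expressed in the introduction of \cite{BDM}, that few compact complex manifolds carry a holomorphic Cartan geometry.

Outside the K\"ahler class, the main tool is a theorem of Dumitrescu \cite{Du1,Du2}: at a generic point, the local Killing fields span the tangent space to the fiber of the algebraic reduction. It was used to show that the fundamental group is infinite in the presence of a holomorphic Riemannian metric \cite{BD}, or of an affine connection in algebraic dimension zero \cite{DM}. Biswas, Dumitrescu and McKay extended the latter result as follows \cite{BDM}:

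\medskip
\emph{In algebraic dimension zero, a holomorphic Cartan geometry of algebraic type on a compact complex manifold forces the fundamental group to be infinite.}
\medskip

Dumitrescu's theorem controls the fibers of the algebraic reduction. To go beyond small algebraic dimension one also needs to know which varieties can occur as the base. In the classical examples the base is very special. It is a projective space for the standard Hopf manifolds, a curve for the elliptic surfaces in \cite{IKO}, an abelian variety for parallelizable manifolds \cite{Wa}, and a point for the examples of Ghys \cite{Gh}. We show that in general there is no restriction at all:

\medskip
\emph{Every complex projective manifold $B$ is the algebraic reduction of a compact complex manifold $X$ with a torsionfree holomorphic affine connection. Moreover, $X$ is a holomorphic fiber bundle over $B$ with parallelizable fiber} (Theorem \ref{main}).
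\medskip

The manifold $X$ has the canonical ring of $B$, and $\pi_1(B)$ is a direct factor of $\pi_1(X)$. So the class of compact complex manifolds with a holomorphic affine connection contains all of birational geometry, and it cannot be described by a list like those above.

We obtain $X$ as $P/\Gamma$, where $P\to B$ is a principal bundle whose total space has an invariant affine connection, and $\Gamma$ is a cocompact lattice in the structure group. The difficulty is to find $P$. Enlarging $P$ can kill any given Atiyah class, but it also enlarges $TP$, which creates new obstructions. We build an infinite tower of principal bundles, starting from the affine torsor of Jouanolou \cite{Jo}. The Hochschild--Kostant--Rosenberg theorem \cite{HKR} and dimension shifting then show that, at some finite stage, the projection $TP\to TB$ factors through the differential of an equivariant map to a vector space (Proposition \ref{factor}). This use of a bar complex to control differentials is in the spirit of \cite{Qu}. One further step produces the connection (Theorem \ref{algebraic}). Everything is done for a family over $\Qb$, so that the structure group is defined over a number field and arithmetic lattices are available.

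\section{Invariant connections on principal bundles}\label{sec:conn}

Let $Y$ be a smooth variety over a field of characteristic zero, let $R$ be a linear algebraic group, and let $\pi:P\to Y$ be a principal right $R$-bundle. Pullback by $\pi$ is an exact tensor equivalence between quasi-coherent sheaves on $Y$ and $R$-equivariant quasi-coherent sheaves on $P$. We say that an equivariant sheaf \emph{descends} to the corresponding sheaf on $Y$.

By an $R$-module we mean a union of finite dimensional algebraic representations. For an $R$-module $V$, the sheaf $\cO_P\otimes V$ descends to a flat sheaf $V_P$ on $Y$. Its local sections are the maps $v$ from $P$ to $V$ with $v(pr)=r^{-1}v(p)$, which we call \emph{equivariant}. The tangent bundle $TP$ descends to the Atiyah bundle $\At(P)$, and $d\pi$ descends to a surjection
\[
\theta:\At(P)\longrightarrow TY,
\]
called the \emph{anchor}. If $V$ is finite dimensional and $x:P\to V$ is equivariant, then its differential descends to a homomorphism $dx:\At(P)\to V_P$.

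\begin{definition}
A \emph{$P$-connection} on a vector bundle $E$ over $Y$ assigns to each local section $\xi$ of $\At(P)$ an additive operator $D_\xi$ on local sections of $E$. The assignment is $\cO_Y$-linear in $\xi$, and $D_\xi(hs)=\theta(\xi)(h)\,s+h\,D_\xi s$ for all local functions $h$.
\end{definition}

A $P$-connection on $E$ is the same as an $R$-invariant connection on $\pi^*E$. In particular, a $P$-connection on $\At(P)$ is an \emph{invariant affine connection} on $P$. Direct sums and tensor products of $P$-connections are defined as usual. For a finite dimensional $R$-module $V$, the trivial connection on $\cO_P\otimes V$ gives a \emph{canonical} $P$-connection on $V_P$. Maps of $R$-modules are parallel for the canonical connections.

\begin{lemma}\label{extend}
Let $G=R\ltimes N$ be a semidirect product of linear algebraic groups. If $P$ has an invariant affine connection, then so does the principal $G$-bundle $\widehat P=P\times^RG$.
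\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the Lie algebra of $N$. The Lie algebra of $G$ is the direct sum of the $R$-modules $\operatorname{Lie}(R)$ and $\mathfrak n$. Hence $\At(\widehat P)=\At(P)\oplus\mathfrak n_P$, and the first projection $\mathrm{pr}$ commutes with the anchors. The given $P$-connection on $\At(P)$ and the canonical one on $\mathfrak n_P$ define a $P$-connection $D$ on $\At(\widehat P)$. Then $\xi\mapsto D_{\mathrm{pr}(\xi)}$ is a $\widehat P$-connection on $\At(\widehat P)$.
\end{proof}

\section{A tower of principal bundles}\label{sec:tower}

In this section the ground field is $k=\Qb$. Let $S$ be a smooth affine variety, let $n\ge1$, and let $Y\subset\mathbb P^n\times S$ be a closed subvariety which is smooth over $S$. Denote by $f:Y\to S$ the projection, by $L$ the pullback of $\cO_{\mathbb P^n}(1)$, and by $d$ the dimension of $Y$. Cohomology of quasi-coherent sheaves on $Y$ vanishes in degrees above $d$ and commutes with direct limits.

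Consider the vector bundle
\[
W=(L^{-1})^{\oplus(n+1)}\oplus L^{n+1},
\]
and fix a trivialization of its determinant. Let $e:W\to\cO_Y$ be the surjection given by the homogeneous coordinates on the first summand and by zero on the second. The second summand serves only to make the determinant trivial. The transpose of $e^{\otimes t}$ factors through a direct sum of copies of $L^t$. Since $S$ is affine, Serre's vanishing theorem gives the following.

\begin{lemma}\label{serre}
For every coherent sheaf $\cG$ on $Y$, every $j>0$ and all large $t$, the map
\[
H^j(Y,\cG)\longrightarrow H^j\bigl(Y,\cG\otimes (W^{\otimes t})^*\bigr)
\]
induced by $e^{\otimes t}$ is zero.
\end{lemma}

Let $\varepsilon$ be the last coordinate function on $k^{n+2}$. Its stabilizer in $\SL_{n+2}$ is
\[
R_0=\SL_{n+1}\ltimes k^{n+1}.
\]
Let $P_0\to Y$ be the principal $R_0$-bundle of frames $\varphi:k^{n+2}\to W_y$ with $\det\varphi=1$ and $e\circ\varphi=\varepsilon$.

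The variety $P_0$ is affine. Indeed, the last vector of a frame makes $P_0$ a principal $\SL_{n+1}$-bundle over $\{w\in W: e(w)=1\}$. This is in turn a line bundle over
\[
\{w\in (L^{-1})^{\oplus(n+1)}: e(w)=1\}.
\]
The last variety is the pullback, by the affine morphism $Y\to\mathbb P^n$, of the affine variety of idempotent matrices of rank one. That affine variety is Jouanolou's torsor over $\mathbb P^n$.

\begin{definition}
A principal $R$-bundle $P\to Y$ is \emph{admissible} if $P$ is an affine variety, $R=\SL_{n+1}\ltimes U$ with $U$ unipotent, and we are given a surjection $R\to R_0$ together with a compatible map of principal bundles $P\to P_0$.
\end{definition}

For such a bundle, $J_t=(k^{n+2})^{\otimes t}$ is an $R$-module with the invariant linear form $\varepsilon^{\otimes t}$. We have $(J_t)_P=W^{\otimes t}$, and $\varepsilon^{\otimes t}$ descends to $e^{\otimes t}$.

We now describe the operation that will be iterated. Let $P$ be admissible, let $x:P\to V$ be an equivariant map to a finite dimensional $R$-module, and let $t\ge1$. Put
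\[
P(x,t)=\bigl\{(p,u)\in P\times(V\otimes J_t)\ :\ (1\otimes\varepsilon^{\otimes t})(u)=x(p)\bigr\}.
\]
Let $H=V\otimes\ker\varepsilon^{\otimes t}$. The rules
\[
(p,u)\cdot r=(pr,r^{-1}u),\qquad (p,u)\cdot h=(p,u+h)\qquad(r\in R,\ h\in H)
\]
make $P'=P(x,t)$ a principal bundle over $Y$ with group $R'=R\ltimes H$. It is again admissible. We regard $R$-modules as $R'$-modules, which does not change the associated sheaves on $Y$.

The group $H$ changes $u$ only by constants. This has two consequences. First, $du$ is $R'$-equivariant, and differentiating the equation of $P'$ gives
\begin{equation}\label{atiyah}
\At(P')=\bigl\{(\xi,\eta)\in\At(P)\oplus(V_P\otimes W^{\otimes t})\ :\ dx(\xi)=(1\otimes e^{\otimes t})(\eta)\bigr\},
\end{equation}
with anchor $(\xi,\eta)\mapsto\theta(\xi)$. Second, the coordinates of $u$ define a map of $R'$-modules $V^*\otimes J_t^*\to k[P']/k$. Therefore the map $V^*\to k[P']/k$ defined by the coordinates of $x$ factors, as a map of $R'$-modules, in the form
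\begin{equation}\label{through}
V^*\xrightarrow{\ 1\otimes\varepsilon^{\otimes t}\ }V^*\otimes J_t^*\longrightarrow k[P']/k .
\end{equation}

\begin{proposition}\label{factor}
There are an admissible principal $R$-bundle $P\to Y$, an equivariant closed embedding $x:P\to V$ into a finite dimensional $R$-module, and a homomorphism $\rho:V_P\to TY$ such that
\[
\rho\circ dx=\theta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the tower.} Starting with $P_0$, we construct admissible $R_i$-bundles $P_i$, with coordinate rings $A_i=k[P_i]$, together with finite dimensional $R_i$-submodules $M_i\subset A_i$. Given $P_i$, choose a basis of $A_i$, which is countable. Take for $M_i$ a finite dimensional submodule containing $1$, the module $M_{i-1}$, and the first $i$ elements of the chosen bases of $A_0,\dots,A_i$. Let $x_i:P_i\to M_i^*$ be the evaluation map, which is equivariant, and put
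\[
P_{i+1}=P_i(x_i,i+1).
\]
Then $A_i\subset A_{i+1}$ and $\bigcup M_i=\bigcup A_i$. Define quasi-coherent sheaves on $Y$ by
\[
\cM_i=(M_i)_{P_i},\qquad
\cA=\varinjlim\,(A_i/k)_{P_i}=\varinjlim\,\cM_i/\cO_Y,\qquad
\cT=\varinjlim\,\At(P_i)^* .
\]
They are flat. The inclusion $\cO_Y\to\cM_i$ is split by the section $x_i$ of $\cM_i^*$, so $\cM_i\to\cM_i/\cO_Y$ has a section. Consequently:
\begin{equation}\label{lift}
\text{every class in $H^j(Y,\cA\otimes\cG)$ comes from $H^j(Y,\cM_i\otimes\cG)$ for some $i$.}
\end{equation}
Here $j\geq 0$, and $\cG$ is any quasi-coherent sheaf.

For a quasi-coherent sheaf $\mathcal F$, let $c(\mathcal F)$ be the least integer $c\geq0$ such that $H^j(Y,\mathcal F\otimes\cG)=0$ for all $j>c$ and all quasi-coherent $\cG$. We always have $c(\mathcal F)\le d$.

\medskip
\emph{Step 2: we have $c(\cA)=0$.} By passing to a direct limit, it suffices to consider coherent sheaves $\cG$. Let $j>0$, and take a class in $H^j(Y,\cM_i\otimes\cG)$. For every $m\ge i$ we have $M_i\subset M_m$. So by \eqref{through}, applied to $P_{m+1}=P_m(x_m,m+1)$, the map $\cM_i\to\cA$ factors through
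\[
\cM_i\longrightarrow\cM_i\otimes(W^{\otimes(m+1)})^* .
\]
For large $m$, Lemma \ref{serre} shows that the class maps to zero. By \eqref{lift}, this proves $c(\cA)=0$. It follows that $c(\cA^{\otimes q})=0$ for all $q\ge1$.

\medskip
\emph{Step 3: the Hochschild complex.} For a commutative $k$-algebra $A$, the normalized Hochschild complex has terms $A\otimes(A/k)^{\otimes q}$ and differential
\begin{align*}
b(a_0\otimes\dots\otimes a_q)={}&\sum_{l=0}^{q-1}(-1)^l\,a_0\otimes\dots\otimes a_la_{l+1}\otimes\dots\otimes a_q\\
&+(-1)^q\,a_qa_0\otimes a_1\otimes\dots\otimes a_{q-1}.
\end{align*}
This differential is $A$-linear for the action on the first factor, and it vanishes for $q=1$. If $A$ is smooth, the Hochschild--Kostant--Rosenberg theorem says that
\[
a_0\otimes\dots\otimes a_q\longmapsto a_0\,da_1\wedge\dots\wedge da_q
\]
induces an isomorphism from the $q$-th homology onto $\Omega^q_{A/k}$; see \cite{HKR} or \cite[\S1.1 and \S3.4]{Lo}.

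All of this is functorial in $A$. For $A=A_i$ we therefore have a complex of $R_i$-equivariant sheaves on $P_i$. It descends to a complex on $Y$ with terms $((A_i/k)_{P_i})^{\otimes q}$ and homology $\bigwedge^q\At(P_i)^*$. In the direct limit we get a complex with terms $\cA^{\otimes q}$ and homology $\bigwedge^q\cT$.

Let $\cI_q\subset\cZ_q\subset\cA^{\otimes q}$ be its boundaries and cycles. Then $\cZ_1=\cA$, and for $q\ge1$ there are exact sequences
\begin{gather}
0\longrightarrow\cI_q\longrightarrow\cZ_q\longrightarrow{\textstyle\bigwedge^q}\cT\longrightarrow0,\label{one}\\
0\longrightarrow\cZ_{q+1}\longrightarrow\cA^{\otimes(q+1)}\longrightarrow\cI_q\longrightarrow0.\label{two}
\end{gather}
The kernel of a surjection of flat sheaves is flat. By induction on $q$, all the sheaves in \eqref{one} and \eqref{two} are flat. So these sequences remain exact after tensoring with any $\cG$.

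\medskip
\emph{Step 4: we have $c(\cI_1)=0$.} In characteristic zero $\bigwedge^q\cT$ is a direct summand of $\cT^{\otimes q}$, so $c(\bigwedge^q\cT)\le c(\cT)$ for $q\geq1$. From \eqref{one}, \eqref{two} and Step 2 we obtain
\[
c(\cI_q)\le\max\{0,\ c(\cZ_{q+1})-1\}\le\max\{0,\ c(\cI_{q+1})-1,\ c(\cT)-1\}.
\]
Apply this for $q=1,\dots,d$, and use $c(\cI_{d+1})\le d$. This gives
\[
c(\cI_1)\le\max\{0,\ c(\cT)-1\}.
\]
On the other hand, for $q=1$ the sequence \eqref{one} reads $0\to\cI_1\to\cA\to\cT\to0$. By Step 2,
\[
c(\cT)\le\max\{0,\ c(\cI_1)-1\}.
\]
The last two inequalities force $c(\cI_1)=0$.

\medskip
\emph{Step 5: conclusion.} By Step 4, the map
\[
H^0(Y,\cA\otimes TY)\longrightarrow H^0(Y,\cT\otimes TY)
\]
is surjective. The anchors of the bundles $P_i$ are compatible, so they define one element $\theta$ of the right-hand side. By \eqref{lift}, it is the image of some
\[
\rho_i\in H^0(Y,\cM_i\otimes TY)=\operatorname{Hom}(\cM_i^*,TY).
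\]
The map $\cM_i\to\cT$ is the transpose of $dx_i$, followed by the inclusion of $\At(P_i)^*$ in $\cT$. Hence $\rho_i\circ dx_i=\theta$ on $\At(P_i)$.

Finally, choose a finite dimensional submodule $M\subset A_i$ which contains $M_i$ and generates the algebra $A_i$. Take $P=P_i$ and $V=M^*$. Let $x$ be the evaluation map, and let $\rho$ be the restriction map $V_P\to\cM_i^*$ followed by $\rho_i$.
\end{proof}

We can now construct invariant affine connections.

\begin{theorem}\label{algebraic}
Let $B$ be a complex projective manifold. There is a group $R=\SL_l\ltimes U$ defined over $\Qb$, with $l\ge2$ and $U$ unipotent, and an algebraic principal $R(\C)$-bundle over $B$ which has an invariant affine connection.
\end{theorem}

\begin{proof}
Embed $B$ in $\mathbb P^n_\C$ with $n\geq1$. The coefficients of its equations generate a $\Qb$-subalgebra of $\C$ of finite type. After localizing this algebra, we get $f:Y\to S$ as above and a point $s\in S(\C)$ whose fiber is $B$. Take $P,R,V,x,\rho$ as in Proposition \ref{factor}.

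For a principal bundle $Q\to Y$, let $\At(Q/S)$ denote the kernel of the surjection $\At(Q)\to TY\to f^*TS$. It is the descent of the tangent bundle of $Q$ relative to $S$. Since $x$ is an immersion,
\[
E=dx\bigl(\At(P/S)\bigr)
\]
is a subbundle of $V_P$.

Let $\mathcal D$ be the sheaf of additive operators $\delta$ on $V_P$ which preserve $E$ and satisfy a Leibniz rule $\delta(hv)=\sigma(\delta)(h)\,v+h\,\delta(v)$ for some vector field $\sigma(\delta)$ on $Y$. Using local frames adapted to $E$, we get an exact sequence of vector bundles
\[
0\longrightarrow\mathfrak p\longrightarrow\mathcal D\xrightarrow{\ \sigma\ }TY\longrightarrow0,
\]
where $\mathfrak p$ is the bundle of endomorphisms of $V_P$ preserving $E$. The obstruction to lifting $\rho:V_P\to TY$ to $\mathcal D$ lies in $H^1(Y,V_P^*\otimes\mathfrak p)$. By Lemma \ref{serre}, for large $t$ there is a homomorphism
\[
\lambda:V_P\otimes W^{\otimes t}\longrightarrow\mathcal D
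\qquad\text{with}\qquad
\sigma\circ\lambda=\rho\circ(1\otimes e^{\otimes t}).
\]

Put $P'=P(x,t)$. For a local section $(\xi,\eta)$ of $\At(P')$, written as in \eqref{atiyah}, set $D_{(\xi,\eta)}=\lambda(\eta)$. We have
\[
\sigma(\lambda(\eta))=\rho\bigl((1\otimes e^{\otimes t})\eta\bigr)=\rho(dx(\xi))=\theta(\xi).
\]
So $D$ is a $P'$-connection on $V_P$, and it preserves $E$.

Give $V_P\otimes W^{\otimes t}$ the tensor product of $D$ and the canonical $P'$-connection on $W^{\otimes t}=(J_t)_{P'}$. Since $e^{\otimes t}$ is parallel, so is
\[
1\otimes e^{\otimes t}:V_P\otimes W^{\otimes t}\longrightarrow V_P .
\]
Therefore the tensor product connection preserves the subbundle
\[
E'=(1\otimes e^{\otimes t})^{-1}(E).
\]
By \eqref{atiyah} and the injectivity of $dx$, the map $(\xi,\eta)\mapsto\eta$ identifies $\At(P'/S)$ with $E'$. We have thus obtained an invariant connection on the tangent bundle of $P'$ relative to $S$.

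Extend scalars to $\C$ and restrict to the fiber of $P'$ over $s$. This fiber is a principal bundle over $B$, and the restricted connection is an invariant connection on its tangent bundle. The structure group has the required form because $P'$ is admissible.
\end{proof}

\section{Cocompact lattices and algebraic reduction}\label{sec:main}

The complex points of the group in Theorem \ref{algebraic} need not contain a cocompact lattice. The next lemma enlarges the group in the way permitted by Lemma \ref{extend}.

We use the compactness criterion of Borel--Harish-Chandra and Mostow--Tamagawa \cite{BHC,MT}. Let $\mathbf G$ be a connected linear algebraic group over a number field $F$, with no nontrivial characters, such that every unipotent element of $\mathbf G(F)$ lies in the unipotent radical. Then an arithmetic subgroup of $\mathbf G(F)$ is a cocompact lattice in $\mathbf G(F\otimes_\Q\R)$.

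\begin{lemma}\label{lattice}
Let $R=\SL_l\ltimes U$ be defined over $\Qb$, with $l\ge2$ and $U$ unipotent. There are a connected and simply connected complex linear algebraic group $G=R(\C)\ltimes N$, with no nontrivial characters, and a cocompact lattice $\Gamma\subset G$, such that every meromorphic function on $G/\Gamma$ is constant.
\end{lemma}

\begin{proof}
Choose a finite Galois extension $F\subset\C$ of $\Q$, containing $\sqrt[3]{2}$, over which $R$ and its decomposition are defined. We identify the complex embeddings of $F$ with the elements of $\operatorname{Gal}(F/\Q)$. Let $\kappa$ be complex conjugation. It is not central, because it acts as a transposition on the roots of $z^3-2$. In particular $\kappa\neq1$, and $F$ is totally imaginary.

Choose $\sigma_0$ such that $\kappa'=\sigma_0^{-1}\kappa\sigma_0$ differs from $\kappa$. Then $1$ and $\kappa'$ belong to different conjugate pairs $\{\sigma,\kappa\sigma\}$. So we can choose a set $\Phi$ containing exactly one embedding from each pair, with
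\[
1,\ \kappa'\in\Phi .
\]
This choice identifies $F\otimes_\Q\R$ with $\C^\Phi$.

\medskip
\emph{The group and the lattice.} Let $\Delta$ be a central division algebra of degree $l$ over $F$, and let $F'\subset\C$ be a finite extension of $F$ splitting it. The group $\SL_1(\Delta)$ of elements of reduced norm one becomes $\SL_l$ over $F'$. So it acts on $U_{F'}$, and hence on the restriction of scalars $\operatorname{Res}_{F'/F}U_{F'}$. Put
\[
\mathbf G=\SL_1(\Delta)\ltimes\operatorname{Res}_{F'/F}U_{F'},\qquad
G=\mathbf G(F\otimes_\Q\R)=\prod_{\sigma\in\Phi}\mathbf G^\sigma(\C).
\]
Each factor of $G$ is a semidirect product of $\SL_l(\C)$ and a unipotent group. Thus $G$ is connected and simply connected, and has no nontrivial characters.

The factor with $\sigma=1$ is $\SL_l(\C)\ltimes\prod_\tau U^\tau(\C)$, where $\tau$ runs over the $F$-embeddings of $F'$ in $\C$. The group $\SL_l(\C)$ and the factor indexed by the inclusion of $F'$ form a copy of $R(\C)$. All the remaining factors together form a normal complement $N$ to it in $G$.

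Since $\Delta$ has no nonzero nilpotent element, the compactness criterion applies to $\mathbf G$. Let $\Gamma\subset G$ be an arithmetic subgroup; it is a cocompact lattice.

\medskip
\emph{Reduction to a torus.} By the theorem of Grauert and Remmert \cite{GR}, the meromorphic functions on $G/\Gamma$ come from a projective quotient $G/I$ with $I\supset\Gamma$. By the theorem of Borel and Remmert \cite{BR}, $G/I$ is the product of an abelian variety and a flag manifold, and $G$ acts on each factor.

The radical of $G$ acts trivially on the flag manifold. The image of $\Gamma$ in the semisimple quotient of $G$ is an arithmetic lattice. It is Zariski dense by Borel's density theorem \cite{Bo}, so it lies in no proper parabolic subgroup. Hence the flag manifold is a point.

So $G/I$ is an abelian variety on which $G$ acts by translations, and it is a quotient of the torus $G/[G,G]\Gamma$. The abelianization of $\mathbf G$ is a vector group over $F$. Hence this torus is isogenous to a power of
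\[
T=\C^\Phi/\mathfrak o_F,
\]
where $\mathfrak o_F$ is the ring of integers of $F$. It remains to show that $T$ has no nonzero quotient which is an abelian variety.

\medskip
\emph{The torus $T$.} Suppose that it has one. The largest such quotient inherits an action of $\mathfrak o_F$. Its first rational homology group is then a nonzero quotient of the $F$-vector space $H_1(T,\Q)=F$. So $T$ itself is an abelian variety.

Let $\psi:F\times F\to\Q$ be the alternating form of a polarization. It can be written uniquely as
\[
\psi(a,b)=\sum_{\sigma,\tau\in\operatorname{Gal}(F/\Q)}\psi_{\sigma,\tau}\,\sigma(a)\,\tau(b),\qquad\psi_{\sigma,\tau}\in F .
\]
Since $\psi$ takes rational values, $\psi_{g\sigma,g\tau}=g(\psi_{\sigma,\tau})$ for all $g\in\operatorname{Gal}(F/\Q)$. Since $\psi$ has type $(1,1)$, we have $\psi_{\sigma,\tau}=0$ for $\sigma,\tau\in\Phi$. Since the associated Hermitian form is definite, $\psi_{\sigma,\kappa\sigma}\ne0$ for every $\sigma$. But $1$ and $\kappa'$ lie in $\Phi$, so
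\[
\psi_{\sigma_0,\kappa\sigma_0}=\sigma_0(\psi_{1,\kappa'})=0 .
\]
This is a contradiction.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $B$ be a connected complex projective manifold. There are a simply connected complex linear algebraic group $G$, a cocompact lattice $\Gamma\subset G$, and a holomorphic fiber bundle $\phi:X\to B$ with fiber $G/\Gamma$, such that the compact connected complex manifold $X$ has the following properties:
\begin{enumerate}
\item $X$ admits a torsionfree holomorphic affine connection.
\item Every meromorphic function on $X$ is the pullback of one on $B$. In other words, $\phi$ is the algebraic reduction of $X$.
\item $K_X\simeq\phi^*K_B$, and the canonical rings of $X$ and $B$ are isomorphic.
\item $\pi_1(X)\simeq\pi_1(B)\times\Gamma$, and $\phi^*:H^2(B,\R)\to H^2(X,\R)$ is injective.
\end{enumerate}
\end{theorem}

\begin{proof}
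Take the principal $R(\C)$-bundle given by Theorem \ref{algebraic}, and take $G$ and $\Gamma$ as in Lemma \ref{lattice}. By Lemma \ref{extend}, extension of the structure group gives a principal $G$-bundle $P\to B$ with an invariant affine connection $\nabla$. Subtracting half of its torsion, we may assume that $\nabla$ is torsionfree; it remains invariant. The group $\Gamma$ acts freely and properly discontinuously on $P$, and
\[
X=P/\Gamma\longrightarrow B
\]
is a holomorphic fiber bundle with compact connected fiber $G/\Gamma$.

(1) The connection $\nabla$ is $\Gamma$-invariant, so it descends to $X$.

(2) A meromorphic function on $X$ restricts to a meromorphic function on the general fiber of $\phi$. This restriction is constant by Lemma \ref{lattice}. In a local trivialization of $\phi$ the function therefore depends only on the base variable, so it descends to $B$.

(3) We have $TX\simeq\phi^*\At(P)$. The kernel of the anchor is the adjoint bundle of $P$. Its determinant is trivial, because $G$ has no nontrivial characters. Hence $K_X\simeq\phi^*K_B$. As the fibers are compact and connected, $H^0(X,K_X^m)=H^0(B,K_B^m)$ for all $m$.

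(4) The group $G$ is simply connected, and $\pi_2(G)=0$ as for every Lie group. So $P\to B$ induces isomorphisms on $\pi_1$ and on $H^2$. The pullback of $P$ to the universal cover of $B$ is therefore the universal cover of $X$. Its deck group is generated by the commuting actions of $\pi_1(B)$ and $\Gamma$, and is their direct product. Finally, the isomorphism $H^2(B,\R)\to H^2(P,\R)$ factors through $\phi^*$, so $\phi^*$ is injective.
\end{proof}

\begin{corollary}
The fields of meromorphic functions of compact connected complex manifolds with a holomorphic affine connection are exactly the finitely generated extensions of $\C$. The same holds for compact connected complex manifolds with a holomorphic Cartan geometry.
\end{corollary}

\begin{proof}
The meromorphic function field of a compact connected complex manifold is finitely generated. Conversely, by resolution of singularities, every finitely generated extension of $\C$ is the function field of a projective manifold $B$. Apply Theorem \ref{main}, and recall that an affine connection is a Cartan geometry.
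\end{proof}

Theorem \ref{main} also shows that the known restrictions in the K\"ahler case do not survive without that hypothesis. The canonical ring of $X$ can be that of any projective manifold. If $c_1(B)\neq0$ in real cohomology, then $c_1(X)\ne0$ in real cohomology by (3) and (4). In that case $TX$ has a holomorphic connection but no flat one. Taking for $B$ one of Toledo's examples \cite{To} gives a fundamental group which is not residually finite.

The lattice $\Gamma$ is always infinite, so these manifolds are consistent with the conjecture of \cite{DM} that a holomorphic affine connection forces an infinite fundamental group. The proof gives no bound on the dimension of $X$. We do not know whether every projective manifold is the algebraic reduction of a compact complex manifold with a \emph{flat} holomorphic affine connection.

\end{document}
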